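\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LN}{\mathcal{L}N}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Liouville fillings of unit cotangent bundles]{Liouville fillings of unit cotangent bundles of simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed simply connected manifold of dimension at least four. We prove that every Liouville filling of its unit cotangent bundle is simply connected. If $b_2(N)>0$, we prove that every Liouville filling has the integral homology of $N$, and that it is diffeomorphic to the disc cotangent bundle when $\chi(N)=0$. Nothing is assumed about the first Chern class or the handle decompositions of the filling.
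\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Motivation and outline of the paper}

By the Eliashberg--Floer--McDuff theorem \cite{McDuff2}, a Liouville domain bounded by the standard contact sphere is diffeomorphic to a ball. The corresponding question for the unit cotangent bundle $ST^*N$ of a closed manifold is a basic open problem in contact topology: \emph{does every Liouville filling of $ST^*N$ have the topology of the disc bundle $DT^*N$?}

For the $2$-sphere and the $2$-torus the fillings were classified by McDuff \cite{McDuff1} and Wendl \cite{Wendl}. For orientable surfaces of higher genus their homology was determined by Li--Mak--Yasui \cite{LMY} and Sivek--Van Horn-Morris \cite{SV}. In higher dimensions, the diffeomorphism type was determined for tori by Bowden--Gironella--Moreno \cite{BGM} and Geiges--Kwon--Zehmisch \cite{GKZ}. Kwon--Zehmisch \cite{KZ} treated odd-dimensional spheres, under a further hypothesis on the filling. These arguments depend either on dimension four or on the special geometry of $N$.

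For general $N$ there is an approach through symplectic cohomology. The positive part $SH^*_+(W)$ is often independent of the filling $W$ \cite{BO1,CFO,Lazarev}, and it computes $H^{*+1}(W)$ whenever $SH^*(W)=0$. For cotangent bundles, vanishing can be forced by twisting the coefficients with a closed $2$-form \cite{Ritter1,AFO}. In this way Ritter \cite{Ritter2} computed the homology of fillings which embed in the cotangent bundle of a simply connected manifold with $H^2\neq 0$. Zhou \cite{Zhou1,Zhou2} dispensed with the ambient manifold. He showed that the map $SH_+^*(W)\to H^{*+1}(\partial W)$, and its twisted and equivariant versions, are also independent of the filling.

These results require $c_1(W)=0$, so that holomorphic planes in $W$ can be ruled out by their index. To our understanding, under that assumption the theorems below can be assembled from the methods of \cite{Zhou1,Zhou2}. But the assumption is part of what one wants to prove: a class in $H^2(W)$ which vanishes on the boundary is exactly the kind of extra topology that has to be excluded. For boundaries of products with a disc, Zhou \cite{Zhou3} avoided it by using the special form of the Reeb flow, which has no analogue for a general geodesic flow.

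Our contribution is to work with an arbitrary filling. We allow the planes to exist, and we observe that they can change the Floer differential only by terms which \emph{raise} the degree measured on the boundary. This degree is bounded above, so the extra terms can be removed from a given relation in finitely many steps.\\[2mm]
\indent The paper is organized as follows. The results are stated in \textbf{Section \ref{Sec Intro}}. \textbf{Sections \ref{Sec Y}--\ref{Sec SH}} collect what we need about $ST^*N$ and its standard filling. \textbf{Section \ref{Sec Collar}} compares the differentials for different fillings. The analysis is the neck-stretching of Bourgeois--Oancea \cite{BO1}, and is carried out in the Appendix (\textbf{Section \ref{Sec Neck}}). \textbf{Section \ref{Sec Algebra}} contains the algebraic lemma which removes the extra terms.

In \textbf{Section \ref{Sec Vanishing}} we determine the cohomology of any filling which carries a suitable $2$-form, using the ring structure on twisted symplectic cohomology from \cite{Ritter2}. In \textbf{Section \ref{Sec Extension}} we produce such a form. This uses Goodwillie's theorem \cite{Goodwillie}, which was applied to cotangent bundles by Frauenfelder--Pajitnov \cite{FP} and Zhou \cite{Zhou2}. \textbf{Section \ref{Sec Proofs}} completes the proofs, by an $h$-cobordism argument of the kind used in \cite{McDuff2,BGZ,Zhou1}.

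\textbf{Conventions.} Floer differentials increase the action. The unit has degree $0$, so $SH^*(DT^*N)$ corresponds to the homology of the free loop space $\LN$ in degree $\dim N-*$.

\section{Introduction}\label{Sec Intro}

\subsection{Uniqueness of fillings}
Throughout, $N$ is a closed simply connected manifold of dimension $n\geq 4$, and
$$M=DT^*N,\qquad Y=ST^*N=\partial M.$$
A \emph{Liouville filling} of $Y$ is a compact connected exact symplectic manifold $(W,d\theta)$, whose Liouville vector field points outwards, together with a contactomorphism $\partial W\cong Y$.

\begin{theoremA}
Suppose $b_2(N)>0$, and let $W$ be any Liouville filling of $ST^*N$. Then:
\begin{enumerate}
\item $W$ is simply connected, $c_1(W)=0$, and the pair $(W,\partial W)$ is $(n-1)$-connected;
\item $H_*(W;\Z)\cong H_*(N;\Z)$;
\item if $\chi(N)=0$, then $W$ is diffeomorphic to $DT^*N$.
\end{enumerate}
\end{theoremA}

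The hypothesis holds for all simply connected $4$-manifolds other than homotopy spheres, and for all simply connected closed symplectic manifolds of dimension at least four.

\begin{corollary*}
If $n$ is odd and $b_2(N)>0$, then $ST^*N$ has exactly one Liouville filling up to diffeomorphism.
\end{corollary*}

\subsection{Arbitrary simply connected manifolds}

\begin{theoremB}
Every Liouville filling $W$ of $ST^*N$ is simply connected, and the restriction $H^j(W;\Q)\to H^j(\partial W;\Q)$ is surjective for $j\leq n-2$. If $N$ is not spin, then $H^*(W;\K)\cong H^*(N;\K)$ as graded vector spaces, for every field $\K$ of characteristic $\neq 2$.
\end{theoremB}

\subsection{What is not proved}
We do not settle the filling problem for all $N$. When $N$ is spin and $b_2(N)=0$, there is no twisting available and we do not determine the homology of $W$. When $\chi(N)\neq 0$, we do not determine the homotopy type of $W$.

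\section{Unit cotangent bundles}\label{Sec Y}

\subsection{Topology}\label{Sub Topology}
The projection $Y\to N$ has fibre $S^{n-1}$. So $Y$ is simply connected, $\pi_2(Y)=\pi_2(N)$, and the projection is an isomorphism on homology in degrees $\leq n-2$. Let $\K$ be a field. By Poincar\'e duality, $H^{n-1}(N;\K)=0$. By the Gysin sequence, the kernel of $H^*(M;\K)\to H^*(Y;\K)$ is spanned by the Euler class. Thus this kernel is $H^n(M;\K)\cong\K$ if $\chi(N)\neq 0$ in $\K$, and it is zero otherwise. In the first case $n$ is even.

\subsection{Gradings}\label{Sub Gradings}
Fix a bumpy Riemannian metric on $N$, and let $\alpha$ be the induced contact form on $Y$. Its closed Reeb orbits $\gamma$ are the closed geodesics, and they are non-degenerate. Let $T_0$ be the smallest period.

The contact structure has $c_1=0$, so Conley--Zehnder indices are well-defined using capping discs \emph{in $Y$}. The index of $\gamma$ is the Morse index $\ind\gamma\geq 0$ of the geodesic (see \cite{AS}). Hence
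\begin{equation}\label{Eq positive}
\ind\gamma+n-3\geq 1\qquad\textrm{for every }\gamma.
\end{equation}

For any Liouville filling $W$, the Liouville flow embeds the symplectization $((0,\infty)\times Y,R\alpha)$ into the completion $\overline W$. We call the image the \emph{collar}, and we put $R=0$ on its complement. The \emph{degree} $|x|$ of a Hamiltonian orbit in the collar will always be computed with a capping disc in the collar. So it does not depend on $W$.

\section{Twisted and equivariant symplectic cohomology}\label{Sec SH}

\subsection{Twisted theory}
Let $\Lambda$ be the Novikov field over $\K$ in the variable $t$, and let $\eta$ be a closed $2$-form on a filling $W$. Counting Floer cylinders $v$ with weights $t^{\int v^*\eta}$ defines $\Z/2$-graded groups and an exact sequence \cite{Ritter2}
$$\cdots\to H^*(W;\Lambda)\xrightarrow{c^*}SH^*(W)_\eta\to SH^*_+(W)_\eta\xrightarrow{\delta}H^{*+1}(W;\Lambda)\to\cdots$$
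For $\sigma>0$ not a period, let $SH^*_+(W;\sigma)_\eta$ be the finite-dimensional group obtained from the Reeb orbits of period $<\sigma$. The direct limit of these is $SH^*_+(W)_\eta$. Following \cite{Zhou1}, write $\delta_Y$ for the composite of $\delta$ with the restriction to $Y$.

\begin{theorem}[Ritter \cite{Ritter2}]\label{Thm ring}
For any Liouville domain $W$, the group $SH^*(W)_\eta$ is a unital ring, and $c^*$ is a unital ring homomorphism.
\end{theorem}

\begin{definition}
A closed $2$-form $\eta$ on a filling is \emph{effective over $\K$} if the homomorphism
$$\pi_2(Y)=\pi_2(N)\to\Lambda^\times,\qquad S\mapsto(-1)^{\langle w_2(N),S\rangle}\,t^{\int_S\eta}$$
is non-trivial.
\end{definition}

Thus $\eta$ is effective over every field if $[\eta|_Y]\neq 0$. Also $\eta=0$ is effective if $N$ is not spin and $\operatorname{char}\K\neq 2$. A form which is effective over some field is effective over $\Q$.

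For the standard filling $M$ all groups are $\Z$-graded. Put
$$Q^*(\sigma)=\ker\big(\delta_Y:SH^*_+(M;\sigma)_\eta\to H^{*+1}(Y;\Lambda)\big),\qquad Q^*=\varinjlim Q^*(\sigma).$$

\begin{lemma}\label{Lemma twisted standard}
Let $\eta$ be an effective form on $M$. Then $1\in H^0(Y;\Lambda)$ lies in the image of $\delta_Y$. Moreover $Q^*$ vanishes in even degrees, it has dimension at most $1$, and it is zero if $\chi(N)=0$ in $\K$.
\end{lemma}
\begin{proof}
By Viterbo's theorem with local coefficients \cite{Viterbo,AS,Abouzaid,Ritter1}, we have $SH^*(M)_\eta\cong H_{n-*}(\LN;\mathcal G)$. Here $\mathcal G$ is a rank one local system, whose monodromy on $\pi_1(\Omega N)=\pi_2(N)$ is the above homomorphism, up to inversion.

This homology vanishes (compare \cite{Ritter1,AFO}). Indeed, multiplication by a loop in the $H$-space $\Omega N$ is a homotopy from the identity to itself. So the monodromy along that loop acts as the identity on $H_*(\Omega N;\mathcal G)$. Since some monodromy is not $1$, we get $H_*(\Omega N;\mathcal G)=0$. Now apply the Serre spectral sequence of $\LN\to N$.

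Therefore $\delta:SH^*_+(M)_\eta\to H^{*+1}(M;\Lambda)$ is an isomorphism, and the claims follow from \ref{Sub Topology}.
\end{proof}

\subsection{Equivariant theory}\label{Sub Equivariant}
Here we work over $\Q$, without twisting. A Floer complex $C$ carries operations $\partial_0=\partial,\partial_1,\partial_2,\ldots$, see \cite{BO2,Zhou2}. Let $u$ have degree $2$, and put
$$C[m]=C\oplus u^{-1}C\oplus\cdots\oplus u^{-m}C,$$
where $u$ acts by zero on the first summand. The differential on $C[m]$ is $\sum u^i\partial_i$, which commutes with $u$. The direct limit over $m$ and $\sigma$ gives $SH^*_{+,S^1}(W)$, with a map $\delta$ to $H^*(W;\Q)\otimes\Q[u^{-1}]$. Define $\delta_Y$ as before, and let $Q^*_{S^1}$ be its kernel for $W=M$.

We use two known results.
\begin{enumerate}
\item If $N$ is spin, then the equivariant exact sequence of $M$ is isomorphic, as a sequence of $\Q[u]$-modules, to the sequence of the pair $(\LN,N)$ in the Borel homology $H^{S^1}_{n-*}(\,\cdot\,;\Q)$. This is the equivariant Viterbo theorem \cite{Viterbo,Zhao}, as used in \cite{FP,Zhou2}.
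\item Let $\widetilde H_*$ be the kernel of $H^{S^1}_*(\LN;\Q)\to H^{S^1}_*(\mathrm{pt};\Q)$. Since $N$ is simply connected, the inverse limit of the groups $\widetilde H_{\ell+2k}$ under multiplication by $u$ is zero, for every $\ell$ \cite{Goodwillie}.
\end{enumerate}

\begin{lemma}\label{Lemma equivariant standard}
Suppose $N$ is spin. For the filling $M$:
\begin{enumerate}
\item the class $u^{-e}a$ lies in the image of $\delta_Y$, for all $e\geq 0$ and all $a\in H^j(Y;\Q)$ with $j\leq n-2$;
\item for each $\ell\in\Z$ there is a $k=k(\ell)\geq 0$ such that $u^k:Q^{\ell-2k}_{S^1}\to Q^\ell_{S^1}$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The groups $\widetilde H_\ell$ are finite-dimensional. So the vanishing of the inverse limit means that $u^k:\widetilde H_{\ell+2k}\to\widetilde H_\ell$ is zero for $k$ large.

Let $P=H^{\leq n-2}(M;\Q)\otimes\Q[u^{-1}]$. It corresponds to the kernel of $H_*^{S^1}(N)\to H^{S^1}_*(\mathrm{pt})$, so it contains the image of $\delta$. Its elements are divisible within $P$ by all powers of $u$, so they map to zero in $\widetilde H_*$. Hence $P=\operatorname{im}\delta$, which proves (1).

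The restriction to $Y$ is injective on $P$, so $Q^*_{S^1}=\ker\delta$. This is a quotient of $\widetilde H_{n-*}$, which proves (2).
\end{proof}

\section{The collar complex}\label{Sec Collar}

\subsection{Hamiltonians}
Let $\tau>0$ be large and not a period, and let $\varepsilon>0$ be small. Define $H=h(R)$ on $\overline W$, where
\begin{itemize}
\item $h=\varepsilon$ on $[0,1]$, and $-T_0<h'<0$ on $(1,2)$;
\item $h(2)=h'(2)=0$, and $h''>0$ on $[2,3)$ with $h''(2)$ small;
\item $h'=\tau$ on $[3,\infty)$.
\end{itemize}
The action is $\mathbb A(x)=-\int x^*\theta+\int H(x)\,dt$. The constant orbits in $\{R\leq 1\}$ have action $\varepsilon$, and those in $\{R=2\}$ have action $0$. Each Reeb orbit of period $T<\tau$ gives a circle of orbits, whose action is at most $-2T$ and is a decreasing function of $T$.

We make a very small perturbation of $H$, by a Morse function on $Y$ near $\{R=2\}$ and time-dependently near the circles. The critical points have degrees between $0$ and $2n-1$. A geodesic $\gamma$ gives two orbits, of degrees $n-\ind\gamma$ and $n-1-\ind\gamma$.

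\subsection{The complex}\label{Sub Complex}
Let $(D,\partial)$ be the Floer complex of $H$ on $\overline W$ in the action window $(-\infty,\varepsilon/2)$. Its generators all lie in the collar, and \emph{they all have degree less than $2n$}. Let
$$A\subset D^\sigma\subset D\qquad(\sigma<\tau)$$
be the following subcomplexes: $A$ is generated by the critical points near $\{R=2\}$, and $D^\sigma$ is generated by $A$ and the orbits of period $<\sigma$.

Then $H^*(A)=H^*(Y)$ and $H^*(D^\sigma/A)=SH^*_+(W;\sigma)$, and the connecting map between them is $\delta_Y$ (compare \cite{CFO,CO,Zhou1}). To see this, perturb $H$ on $\{R\leq 1\}$ as well. The constant orbits then compute $H^*(W)$, and those of action near $\varepsilon$ form a subcomplex computing $H^*(W,Y)$, with quotient $A$. By exactness:
\begin{align}
&\textrm{a class in }H^*(A)\textrm{ vanishes in }H^*(D^\sigma)\textrm{ if and only if it lies in }\operatorname{im}\delta_Y;\label{Eq image}\\
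&H^*(D^\sigma)/\operatorname{im}H^*(A)\cong\ker\delta_Y.\label{Eq kernel}
\end{align}
The same holds for the twisted complexes, and for the equivariant complexes $A[m]\subset D^\sigma[m]$. In each version we denote the full differential by $\partial$. It is odd for the degree modulo $2$.

We may also insert a local system $E$ of vector spaces on $W$, of any rank. It is trivial on the simply connected collar, say with fibre $E_0$, and a Floer cylinder $v$ acts by parallel transport along $s\mapsto v(s,t)$. This does not depend on $t$, so it also makes sense in the equivariant version. The map $\delta$ then takes values in the cohomology of $W$ with coefficients in $E$.

\subsection{Dependence on the filling}
Given $\eta$ on $W$, we twist $M$ by a form with the same class in $H^2(Y;\R)\cong H^2(M;\R)$, and we call it $\eta$ as well.

\begin{theorem}\label{Thm collar}
Fix $W$ and $\tau$, and in the equivariant version fix $m$. The almost complex structure can be chosen so that $\partial=d+\partial'$, where:
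\begin{enumerate}
\item $d$ raises the degree by exactly $1$, and $\partial'$ raises it by at least $2$;
\item $\partial'$ vanishes on $A$, respectively $A[m]$;
\item with the differential $d$, the complex and all the above subcomplexes are isomorphic to those of $M$, tensored with $E_0$, compatibly with degrees and with $u$;
\item $\partial'=0$ if $c_1(W)$ is torsion.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{Sec Neck}. In the applications, we first choose finitely many values of $\sigma$ and $m$, using only cohomology groups and the natural maps between them. These are independent of the Floer data. Only then do we choose $\tau$ and apply Theorem \ref{Thm collar}.

\section{Removing terms of higher degree}\label{Sec Algebra}

For a graded vector space $C$, let $F^jC$ be the part of degree $\geq j$.

Consider graded vector spaces $A_i\subset D_i$, for $0\leq i\leq s$. Suppose each $D_i$ has a differential $d$ of degree $1$ preserving $A_i$. Suppose it also has an odd differential $\partial=d+\partial'$, where $\partial'$ raises the degree by at least $2$ and vanishes on $A_i$. Let
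$$D_0\xrightarrow{f}D_1\xrightarrow{f}\cdots\xrightarrow{f}D_s$$
be maps of degree $0$ which commute with $d$ and $\partial$ and send $A_i$ into $A_{i+1}$. Put
$$Q_i^*=H^*(D_i,d)/\operatorname{im}H^*(A_i).$$

\begin{lemma}\label{Lemma algebra}
Let $j\in\Z$, and suppose $F^{j+s}D_s=0$. Let $\rho_i$ be the rank of $f:Q_i^{j+i}\to Q_{i+1}^{j+i}$. Then the space $Z$ of $\partial$-cocycles in $F^jD_0$ has a subspace $Z'$ of codimension at most $\sum\rho_i$, such that for every $z\in Z'$,
$$f^s(z)=a+\partial b\qquad\textrm{for some }b\in D_s\textrm{ and some cocycle }a\in F^jA_s.$$
If $Z$ is replaced by the space of even cocycles, then the $\rho_i$ with $j+i$ odd may be omitted from the sum.
\end{lemma}
\begin{proof}
We construct subspaces $Z=Z_0\supset Z_1\supset\cdots$ and linear maps $Z_i\to F^{j+i}D_i$, $z\mapsto z_i$. We require that $z_i$ is a $\partial$-cocycle, and that $f^i(z)-z_i$ is the sum of a $\partial$-coboundary and a cocycle in $F^jA_i$. Start with $z_0=z$.

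Let $\bar z_i$ be the component of $z_i$ in degree $j+i$. The component of $\partial z_i=0$ in degree $j+i+1$ reads $d\bar z_i=0$. Let $Z_{i+1}$ be the kernel of the linear map
$$Z_i\to Q^{j+i}_{i+1},\qquad z\mapsto[f\bar z_i].$$
It has codimension at most $\rho_i$ in $Z_i$. For $z\in Z_{i+1}$ we can write $f\bar z_i=a_i+db_i$, where $a_i\in A_{i+1}$ is a cocycle of degree $j+i$ and $b_i$ has degree $j+i-1$. Choose these linearly in $z$, and put
$$z_{i+1}=fz_i-a_i-\partial b_i=f(z_i-\bar z_i)-\partial'b_i\in F^{j+i+1}D_{i+1}.$$
This is a $\partial$-cocycle, because $\partial a_i=da_i=0$. At the last step $z_s=0$, so we take $Z'=Z_s$.

If $z$ is even, then $\bar z_i=0$ whenever $j+i$ is odd. At those steps we take $a_i=b_i=0$, so all $z_i$ remain even and $Z_{i+1}=Z_i$.
\end{proof}

\section{Fillings which carry an effective form}\label{Sec Vanishing}

In this section $W$ is a Liouville filling of $Y$, with a form $\eta$ which is effective over $\K$.

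\subsection{Choice of periods}\label{Sub Periods}
The groups $Q^*(\sigma)$ are finite-dimensional. So, given $\sigma_0$, we can choose $\sigma_0<\sigma_1<\cdots$ such that every class in $Q^*(\sigma_i)$ which vanishes in $Q^*$ already vanishes in $Q^*(\sigma_{i+1})$. Given $s$, take $\tau>\sigma_s$. By Theorem \ref{Thm collar} we can apply Lemma \ref{Lemma algebra} to
$$D_i=D^{\sigma_i},\qquad A_i=A,\qquad f=\textrm{inclusion}.$$
By \eqref{Eq kernel} for $M$, we have $Q_i^*=Q^*(\sigma_i)\otimes E_0$. Hence $\rho_i=0$ whenever $Q^{j+i}=0$. For $E=\Lambda$ we also have $\rho_i\leq\dim Q^{j+i}$.

\subsection{Vanishing of the unit}

\begin{proposition}\label{Prop vanishing}
The filling $W$ is simply connected, and $SH^*(W)_\eta=0$.
\end{proposition}
\begin{proof}
Let $E$ be a local system of $\Lambda$-vector spaces on $W$. Regard $e\in E_0$ as a cocycle of degree $0$ in $A$. By Lemma \ref{Lemma twisted standard} and \eqref{Eq image} for $M$, for large $\sigma_0$ we have $e=db$, with $b\in D^{\sigma_0}$ of degree $-1$. So $z=e-\partial b$ is an even $\partial$-cocycle in $F^1D^{\sigma_0}$.

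Apply Lemma \ref{Lemma algebra} with $j=1$ and $s=2n$. Since $Q^*$ vanishes in even degrees, $z$ is $\partial$-cohomologous to a cocycle $a\in F^1A$. So $e-a$ is $\partial$-exact. By \eqref{Eq image} for $W$, there is a class $x$ with $\delta_Y(x)=[e-a]$. The degree zero component of $\delta(x)\in H^*(W;E)$ is therefore a flat section of $E$ which extends $e$.

This holds for all $e$, so $E$ is trivial. Taking for $E$ the regular representation of $\pi_1(W)$ gives $\pi_1(W)=1$.

Now take $E=\Lambda$ and $e=1$. Then $\delta(x)$ is $1$ plus classes of positive degree, so it is invertible in $H^*(W;\Lambda)$. But $c^*\delta(x)=0$ by exactness. By Theorem \ref{Thm ring}, zero is invertible in $SH^*(W)_\eta$, so this ring vanishes.
\end{proof}

\subsection{Classes which vanish on the boundary}
Let $\mathcal K^*$ be the kernel of $H^*(W;\K)\to H^*(Y;\K)$.

\begin{proposition}\label{Prop kernel}
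We have $\mathcal K^j=0$ for $j\neq n$. If $\chi(N)=0$ in $\K$, then also $\mathcal K^n=0$.
\end{proposition}
\begin{proof}
By Proposition \ref{Prop vanishing}, we can choose $\sigma_0$ so that $\delta$ maps $SH^*_+(W;\sigma_0)_\eta$ onto $H^*(W;\Lambda)$. Let $j$ be the smallest degree of a generator of $D^{\sigma_0}$, and put $s=2n-j$. Then the space $Z$ in Lemma \ref{Lemma algebra} consists of all $\partial$-cocycles in $D^{\sigma_0}$.

By \eqref{Eq kernel} for $W$, projecting to $D^{\sigma_0}/A$ and applying $\delta$ defines a surjection $Z\to\mathcal K^*\otimes\Lambda$. It vanishes on $Z'$, because elements of $Z'$ become zero in $SH^*_+(W;\sigma_s)_\eta$. Therefore
$$\dim\mathcal K^*\leq\sum\rho_i\leq\dim Q^*.$$
By Lemma \ref{Lemma twisted standard}, this is at most $1$, and it is $0$ if $\chi(N)=0$ in $\K$.

Finally, $\mathcal K^*$ is the image of $H^*(W,Y;\K)\to H^*(W;\K)$. So Poincar\'e--Lefschetz duality gives $\dim\mathcal K^i=\dim\mathcal K^{2n-i}$ for all $i$. As the total dimension is at most $1$, only $\mathcal K^n$ can be non-zero.
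\end{proof}

\begin{theorem}\label{Thm Betti}
If $W$ carries a form which is effective over $\K$, then $H^j(W;\K)\cong H^j(N;\K)$ for all $j$. The restriction $H^j(W;\K)\to H^j(Y;\K)$ is an isomorphism for $j\leq n-2$.
\end{theorem}
\begin{proof}
The form is also effective over $\Q$. Since $c_1(W)$ vanishes on $Y$ and $n\neq 2$, Proposition \ref{Prop kernel} over $\Q$ shows that $c_1(W)$ is torsion. So $\partial=d$ by Theorem \ref{Thm collar}(4), and the groups $SH^*_+(W;\sigma)_\eta$ and the map $\delta$ are $\Z$-graded.

Hence, for any $\sigma<\sigma'$, the map $SH^j_+(W;\sigma)_\eta\to SH^j_+(W;\sigma')_\eta$ has the same rank as the corresponding map for $M$. These ranks determine the dimension of the direct limit. Twisted symplectic cohomology vanishes for both fillings, so
$$H^{j+1}(W;\Lambda)\cong SH^j_+(W)_\eta\cong SH^j_+(M)_\eta\cong H^{j+1}(N;\Lambda).$$
For $j\leq n-2$, the restriction is injective by Proposition \ref{Prop kernel}, and its source and target have the same dimension by \ref{Sub Topology}.
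\end{proof}

\section{Extending cohomology classes over the filling}\label{Sec Extension}

\begin{theorem}\label{Thm extension}
Suppose $N$ is spin. Let $W$ be any Liouville filling of $Y$, and let $E$ be a local system of $\Q$-vector spaces on $W$. Then $H^j(W;E)\to H^j(Y;E)$ is surjective for $0\leq j\leq n-2$.
\end{theorem}
\begin{proof}
Fix $j$, and put $s=2n$. With $k(\ell)$ as in Lemma \ref{Lemma equivariant standard}, define integers $e_s,\ldots,e_0$ by
$$e_s=0,\qquad e_i=e_{i+1}+k(j+1+i-2e_{i+1}).$$
We will apply Lemma \ref{Lemma algebra}, with $j+1$ in place of $j$, to
$$D_i=D^{\sigma_i}[m_i],\qquad A_i=A[m_i],\qquad f=u^{e_i-e_{i+1}}.$$
Here all degrees in $D_i$ are raised by $2e_i$, so that $f$ has degree $0$.

Choose $\sigma_0$ and $m_0\geq e_0$ so large that, for the filling $M$, the whole of $u^{-e_0}H^j(Y;\Q)$ vanishes in $H^*(D^{\sigma_0}[m_0])$. This is possible by Lemma \ref{Lemma equivariant standard}(1). Suppose $\sigma_i$ and $m_i$ have been chosen. For trivial coefficients, $Q_i^{j+1+i}$ is finite-dimensional and maps to $Q^{j+1+i-2e_i}_{S^1}$. The latter group is annihilated by $u^{e_i-e_{i+1}}$. So we can choose $\sigma_{i+1}>\sigma_i$ and $m_{i+1}\geq m_i$ such that $\rho_i=0$. This remains true after tensoring with $E_0$. Now apply Theorem \ref{Thm collar}, with $\tau>\sigma_s$ and $m=m_s$. Since $e_s=0$, we have $F^{2n}D_s=0$.

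Let $a\in A$ be a cocycle of degree $j$. By the choice of $\sigma_0$ and $m_0$, we have $u^{-e_0}a=db$ for some $b\in D_0$ of degree $j-1$. So
$$z=u^{-e_0}a-\partial b\in F^{j+1}D_0$$
is a $\partial$-cocycle. By Lemma \ref{Lemma algebra}, $f^s(z)=a-\partial(u^{e_0}b)$ is $\partial$-cohomologous to a cocycle $a'\in F^{j+1}A_s$.

By \eqref{Eq image} for $W$, the class $[a-a']$ lies in the image of $\delta_Y$. In particular, it is the restriction of an element of $H^*(W;E)\otimes\Q[u^{-1}]$. The component of $[a']$ in $u^0H^j(Y;E)$ is zero for degree reasons. So $[a]$ is the restriction of a class in $H^j(W;E)$.
\end{proof}

\section{The topology of the filling}\label{Sec Proofs}

\subsection{Proof of Theorem B}
If $N$ is not spin, then $\eta=0$ is effective over every field of characteristic $\neq 2$. So all claims follow from Proposition \ref{Prop vanishing} and Theorem \ref{Thm Betti}.

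If $N$ is spin, apply Theorem \ref{Thm extension}. Taking $E=\Q$ gives the surjectivity. Taking $j=0$ and the regular representation of $\pi_1(W)$ gives $\pi_1(W)=1$. \qed

\subsection{Proof of Theorem A}
Since $n\geq 4$ and $b_2(N)>0$, Theorem B provides a closed $2$-form $\eta$ on $W$ with $[\eta|_Y]\neq 0$. It is effective over every field, so the results of Section \ref{Sec Vanishing} hold for every $\K$.

(1) The restriction $H^j(W;\K)\to H^j(Y;\K)$ is bijective for $j\leq n-2$ and injective for $j=n-1$. Hence $H^j(W,Y;\K)=0$ for $j\leq n-1$. As $\K$ is arbitrary, $H_j(W,Y;\Z)=0$ in that range. Both $W$ and $Y$ are simply connected, so the pair is $(n-1)$-connected by the Hurewicz theorem. In particular $H^2(W;\Z)$ injects into $H^2(Y;\Z)$, so $c_1(W)=0$.

(2) For $j\leq n-2$, part (1) gives $H_j(W;\Z)\cong H_j(Y;\Z)\cong H_j(N;\Z)$. For every $\K$, Theorem \ref{Thm Betti} shows that $H_j(W;\K)$ vanishes for $j=n-1$ and for $j>n$, and that it is $1$-dimensional for $j=n$. By universal coefficients, the integral groups in these degrees are $0$ and $\Z$ respectively, as they are for $N$.

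(3) If $\chi(N)=0$, then $Y\to N$ has a section $\iota$. The map $\iota^*:H^j(Y;\K)\to H^j(N;\K)$ is bijective for $j\leq n-2$. It is also bijective for $j=n$, by the Gysin sequence and $H^1(N;\K)=0$. By Proposition \ref{Prop kernel}, $H^n(W;\K)\cong\K$ injects into $H^n(Y;\K)$. So $\iota:N\to W$ is an isomorphism on cohomology over every field, and hence on integral homology.

Push $\iota(N)$ into the interior of $W$. Its normal bundle is the sum of a trivial line and the vertical tangent bundle of $Y$ along $\iota$, and this sum is $T^*N$. So a closed tubular neighbourhood $U$ of it is diffeomorphic to $DT^*N$. The cobordism $C=W\setminus\operatorname{int}U$ is simply connected, because $\iota(N)$ has codimension $n\geq 3$. Its two ends are simply connected, and $H_*(C,\partial U;\Z)=H_*(W,U;\Z)=0$. Thus $C$ is an $h$-cobordism of dimension $2n\geq 8$. By Smale's theorem \cite{Smale} it is a product, so $W$ is diffeomorphic to $U$. \qed

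\section{Appendix: Stretching the neck}\label{Sec Neck}

We prove Theorem \ref{Thm collar}, first in the non-equivariant version.

\subsection{Almost complex structures}
Choose a compatible almost complex structure $J=J_t$ on $(0,\infty)\times Y$. We take it cylindrical and time-independent on $\{R\leq 1\}$ and on $\{R\geq 3\}$, and time-independent near $\{R=2\}$. For $w\in\mathbb N$, define $J^w$ on $\overline W$ to be $J$ on $\{R\geq e^{-w}\}$. On the remaining region, use a fixed extension of $J$ over $\{R\leq 1\}$, transported by the Liouville flow for time $-w$.

For a small generic Morse perturbation, the Floer cylinders between generators of $A$ are regular gradient lines near $\{R=2\}$. Every other cylinder considered below has a non-constant asymptotic orbit. By the usual argument \cite{FHS}, these are regular for a generic choice of $J_t$ near such orbits. We choose $J$ to achieve this simultaneously for all $w$, for both $W$ and $M$, and for the punctured cylinders of \ref{Sub Limit}.

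\subsection{The limit}\label{Sub Limit}
A \emph{punctured Floer cylinder} is a solution of Floer's equation for $(H,J)$ in $(0,\infty)\times Y$, defined on $\R\times S^1$ minus finitely many points. At these points it is asymptotic to Reeb orbits at $R=0$.

Fix generators $x,y$ of $D$. Let $v_\nu$ be Floer cylinders in $\overline W$ for $J^{w_\nu}$, with $w_\nu\to\infty$, which converge to $x$ as $s\to-\infty$ and to $y$ as $s\to+\infty$. Suppose that $\inf R\circ v_\nu\to 0$. The energy of $v_\nu$ is $\mathbb A(x)-\mathbb A(y)$. In $\{R\leq 1\}$ the $v_\nu$ are holomorphic, and their area there is bounded by the energy. So a subsequence converges to a building, by the compactness theorem of \cite{BEHWZ} in the form used in \cite[Sec.~5.2]{BO1}.

\begin{lemma}\label{Lemma limit}
The top level of the building is a chain of punctured Floer cylinders joining generators $x=x_0,x_1,\ldots,x_r=y$ of $D$. It has at least one puncture, and $\mathbb A(x)-\mathbb A(y)\geq T_0$.
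\end{lemma}
\begin{proof}
Consider the component which converges to $x_0$ as $s\to-\infty$. Suppose that as $s\to+\infty$ it converged to a point of $\{R\leq 1\}$, or to a Reeb orbit at $R=0$. By Stokes' theorem its energy would be $\mathbb A(x_0)-\varepsilon<0$, which is impossible. So it converges to an orbit $x_1$ with $\mathbb A(x_1)\leq\mathbb A(x_0)$, and this is a generator of $D$. Repeat the argument until $y$ is reached.

Any other component of the top level would be a non-constant holomorphic sphere with only negative punctures, and Stokes' theorem excludes these. If there were no punctures, the $v_\nu$ would stay in a compact part of the collar, contrary to assumption.

Finally, consider a cylinder which has a puncture. The form $d\alpha$ is non-negative on it in $\{R\leq 1\}$. So the integral of $\alpha$ over its intersection with a regular level $\{R=\rho\}$, $\rho<1$, is at least $T_0$. Its area in $\{R\leq\rho\}$ is therefore at least $\rho T_0$. Let $\rho\to 1$.
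\end{proof}

\subsection{The index inequality}
Consider the punctured Floer cylinders joining $x_{i-1}$ and $x_i$, with punctures at $\gamma_1,\ldots,\gamma_p$. Before dividing by translations, their moduli space has dimension (see \cite[Sec.~5.2]{BO1})
$$|x_{i-1}|-|x_i|-\sum_{l=1}^p(\ind\gamma_l+n-3).$$
These curves lie in the symplectization, so $c_1(W)$ does not enter the formula. For each piece of the chain in Lemma \ref{Lemma limit}, the moduli space is regular and translations act freely, so this number is at least $1$. Summing over the chain and using \eqref{Eq positive}, we obtain
\begin{equation}\label{Eq jump}
|x|-|y|\geq 2.
\end{equation}

\emph{Technical Remark. The lower levels of the building may contain multiply covered planes of any index. We use no transversality and no index formula for them.}

\subsection{Proof of Theorem \ref{Thm collar}}
There are finitely many pairs $x,y$. So by Lemma \ref{Lemma limit} and \eqref{Eq jump}, there is a $\rho>0$ with the following property, for both fillings and all large $w$. If $|x|-|y|\leq 1$, or if $x$ and $y$ both l\textup{i}e in $A$, then every Floer cylinder joining $x$ and $y$ is contained in $\{R\geq\rho\}$. For these pairs, the rigid cylinders are therefore exactly the rigid $J$-cylinders in the symplectization, and these have $|x|-|y|=1$.

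Let $d$ be their count. All other contributions to $\partial$ raise the degree by at least $2$, and none of them starts in $A$. This proves (1) and (2).

If $c_1(W)$ is torsion, then every Floer cylinder in $\overline W$ has index $|x|-|y|$. This proves (4), and shows that $\partial=d$ for $M$.

The cylinders counted by $d$ are the same for $W$ and $M$, and so are their orientations. The system $E$ is trivial along them. On the collar the two twisting forms differ by an exact form $d\mu$, and this difference is removed by rescaling each generator $x$ by $t^{\pm\int x^*\mu}$. This proves (3).

\subsection{The equivariant version}
The operation $\partial_i$ counts pairs consisting of a gradient line in $\mathbb{CP}^m$ of index difference $2i$, and a Floer cylinder whose data depend on a lift of that line to $S^{2m+1}$ \cite{BO2}. We let the data vary only near the non-constant orbits, and we choose them generically and in the same way for both fillings. Then $\partial_i=0$ on $A$ for $i>0$.

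The energy identities acquire errors, which are as small as the time-dependent perturbation of $H$. So Lemma \ref{Lemma limit} still holds, with $T_0/2$ in place of $T_0$. The dimension formula for each piece increases by the index difference of the corresponding part of the broken gradient line. Hence \eqref{Eq jump} becomes
$$|x|-|y|+2i\geq 2.$$
The left side is the amount by which the corresponding term of $u^i\partial_i$ raises the degree. The rest of the proof is unchanged. \qed

\begin{thebibliography}{99}
\bibitem{AS} A. Abbondandolo, M. Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. 59 (2006); corrigendum, 67 (2014).
\bibitem{Abouzaid} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, Eur. Math. Soc., 2015.
\bibitem{AFO} P. Albers, U. Frauenfelder, A. Oancea, \emph{Local systems on the free loop space and finiteness of the Hofer--Zehnder capacity}, Math. Ann. 367 (2017).
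\bibitem{BGZ} K. Barth, H. Geiges, K. Zehmisch, \emph{The diffeomorphism type of symplectic fillings}, J. Symplectic Geom. 17 (2019).
\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).
\bibitem{BO1} F. Bourgeois, A. Oancea, \emph{An exact sequence for contact- and symplectic homology}, Invent. Math. 175 (2009).
\bibitem{BO2} F. Bourgeois, A. Oancea, \emph{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017).
\bibitem{BGM} J. Bowden, F. Gironella, A. Moreno, \emph{Bourgeois contact structures: tightness, fillability and applications}, Invent. Math. 230 (2022).
\bibitem{CFO} K. Cieliebak, U. Frauenfelder, A. Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).
\bibitem{CO} K. Cieliebak, A. Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018).
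\bibitem{FHS} A. Floer, H. Hofer, D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).
\bibitem{FP} U. Frauenfelder, A. Pajitnov, \emph{Finiteness of $\pi_1$-sensitive Hofer--Zehnder capacity and equivariant loop space homology}, J. Fixed Point Theory Appl. 19 (2017).
\bibitem{GKZ} H. Geiges, M. Kwon, K. Zehmisch, \emph{Diffeomorphism type of symplectic fillings of unit cotangent bundles}, J. Topol. Anal. 15 (2023).
\bibitem{Goodwillie} T. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985).
\bibitem{KZ} M. Kwon, K. Zehmisch, \emph{Fillings and fittings of unit cotangent bundles of odd-dimensional spheres}, Q. J. Math. 70 (2019).
\bibitem{Lazarev} O. Lazarev, \emph{Contact manifolds with flexible fillings}, Geom. Funct. Anal. 30 (2020).
\bibitem{LMY} T.-J. Li, C. Y. Mak, K. Yasui, \emph{Calabi--Yau caps, uniruled caps and symplectic fillings}, Proc. Lond. Math. Soc. 114 (2017).
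\bibitem{McDuff1} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990).
\bibitem{McDuff2} D. McDuff, \emph{Symplectic manifolds with contact type boundaries}, Invent. Math. 103 (1991).
\bibitem{Ritter1} A. F. Ritter, \emph{Novikov-symplectic cohomology and exact Lagrangian embeddings}, Geom. Topol. 13 (2009).
\bibitem{Ritter2} A. F. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013).
\bibitem{SV} S. Sivek, J. Van Horn-Morris, \emph{Fillings of unit cotangent bundles}, Math. Ann. 368 (2017).
\bibitem{Smale} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. 84 (1962).
\bibitem{Viterbo} C. Viterbo, \emph{Functors and computations in Floer homology with applications}, Part I, Geom. Funct. Anal. 9 (1999); Part II, preprint.
\bibitem{Wendl} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. 151 (2010).
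\bibitem{Zhao} J. Zhao, \emph{Periodic symplectic cohomologies and obstructions to exact Lagrangian immersions}, Ph.D. thesis, Columbia University, 2016.
\bibitem{Zhou1} Z. Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds I}, J. Topol. 14 (2021).
\bibitem{Zhou2} Z. Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds II: $k$-dilations}, Adv. Math. 406 (2022).
\bibitem{Zhou3} Z. Zhou, \emph{On fillings of $\partial(V\times\mathbb D)$}, Math. Ann. 385 (2023).
\end{thebibliography}

\end{document}
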